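\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\GI}{\Gamma_{\bf I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Angles between reciprocal geodesics]{A short proof of the pair correlation formula for angles between reciprocal geodesics}
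\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Boca, Pa\c sol, Popa and Zaharescu on the pair correlation of angles between reciprocal geodesics on the modular surface. It includes their explicit formula, in which one range of summation is corrected. The limit is found by comparing the hyperbolic law of cosines with the distance formula of the upper half-plane. Cancellation in Kloosterman sums is the only substantial input, and neither spectral theory nor mixing is used.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Gamma=\mathrm{PSL}_2(\Z)$ acts by isometries on the upper half-plane $\H$. For $g=\sm abcd\in\SL_2(\R)$ put
\[
\|g\|^2=a^2+b^2+c^2+d^2=2\cosh d(i,gi).
\]
If $gi\ne i$, let $\theta_g\in[-\pi,\pi]$ be the angle at $i$ from the geodesic $[i,0]$ to the geodesic $[i,gi]$, taken positive when $\Re(gi)>0$. For $\gamma\in\Gamma$, the $\theta_\gamma$ give the directions in which the reciprocal geodesics of \cite{Sar} pass through the image of $i$ on $\Gamma\backslash\H$; see \cite[Section 2]{BPPZ}.

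These angles are uniformly distributed \cite{Ni,Bo}. Their pair correlation was determined by Boca, Pa\c sol, Popa and Zaharescu \cite{BPPZ} by an analysis of the Farey tessellation. In \cite{BPZ} that method was extended, and a formula was conjectured for every lattice. Kelmer and Kontorovich \cite{KK} proved the conjecture by spectral methods, and Risager and S\"odergren \cite{RS} treated higher dimensions. Marklof and Vinogradov \cite{MV} gave another proof. From mixing they obtain the equidistribution of large spheres, then limit laws for all local statistics, then the convergence of moments, and finally the pair correlation. Our aim is a direct proof of the theorem of \cite{BPPZ}.

Let $\SSS$ be the semigroup of matrices $M\neq I$ in $\SL_2(\Z)$ with nonnegative entries, and let $\GI=\{\gamma\in\SSS:|\gamma i|<1\}$. The points $\gamma i$ with $\gamma\in\GI$ are the points of the orbit $\Gamma i$ with angle in $(0,\frac\pi2)$. With $B_Q=\#\{\gamma\in\GI:\|\gamma\|\le Q\}$, set
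\[
R_Q^\AAA(\xi)=\frac1{B_Q}\#\Big\{(\gamma,\gamma')\in\GI^2:\ \gamma\ne\gamma',\ \|\gamma\|,\|\gamma'\|\le Q,\ 0\le\frac2\pi(\theta_{\gamma'}-\theta_\gamma)\le\frac\xi{B_Q}\Big\}.
\]

The formula for the limit involves the iterates of the triangle map of \cite{BCZ}. For $(x,y)\in(0,1]^2$ define
\begin{equation}\label{eq:L}
L_{-1}=x,\qquad L_0=y,\qquad L_j=\Big\lfloor\frac{1+L_{j-2}}{L_{j-1}}\Big\rfloor L_{j-1}-L_{j-2}\quad(j\ge1).
\end{equation}
For integers $K\ge1$ and $\ell\ge0$ write $L_*=KL_\ell-L_{\ell-1}$ and
\[
\Upsilon_{\ell,K}=\frac{x}{y(x^2+y^2)}+\sum_{j=1}^\ell\frac1{L_{j-1}L_j}+\frac{L_*}{L_\ell(L_\ell^2+L_*^2)},
\]
and let $A_{K,\ell}(\xi,t)$ be the area of
\begin{equation}\label{eq:region}
\big\{(x,y)\in(0,1]^2:\ L_*>0,\ \ \Upsilon_{\ell,K}\le\xi,\ \ \max\{x^2+y^2,\,L_\ell^2+L_*^2\}\le\cos^2t\big\}.
\end{equation}

\begin{theorem}\label{T1}
The limit $R_2^\AAA(\xi)=\lim_{Q\to\infty}R_Q^\AAA(\xi)$ exists for all $\xi\ge0$. It is a $C^1$ function on $[0,\infty)$ vanishing at $0$, and for $\xi>0$
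\begin{equation}\label{eq:main}
R_2^\AAA\Big(\frac3{4\pi}\xi\Big)=\frac8{3\zeta(2)}\Bigg(\sum_{M\in\SSS}B_M(\xi)+\sum_{0\le\ell<\xi/2}\ \sum_{1\le K<\xi}A_{K,\ell}(\xi)\Bigg).
\end{equation}
Here, with $U_M=\|M\|^2/\sqrt{\|M\|^4-4}$ and $f_+=\max(f,0)$,
\begin{align*}
B_M(\xi)&=\frac\pi4\int_0^{\pi/2}\frac{\big(1/\sqrt{\|M\|^4-4}-|\sin(2\theta-\theta_M)|/\xi\big)_+}{U_M+\cos(2\theta-\theta_M)}\,d\theta,\\
A_{K,\ell}(\xi)&=\int_0^{\pi/4}A_{K,\ell}\Big(\frac\xi{2\cos^2t},t\Big)\frac{dt}{\cos^2t}.
\end{align*}
Moreover, the double sum in \eqref{eq:main} equals
\begin{equation}\label{eq:alt}
\frac\pi4\sum_{0\le\ell<\xi/2}\ \sum_{1\le K<\xi/2}A_{K,\ell}\Big(\frac\xi2,0\Big).
\end{equation}
\end{theorem}

This is \cite[Theorem 1]{BPPZ}, with three adjustments to the statement printed in the arXiv version, whose numbering we follow.
\begin{enumerate}
\item The absolute value in $B_M$ is missing from that statement, though present in its proof \cite[(7.22)]{BPPZ}.
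\item The region \eqref{eq:region} is written there in polar coordinates. The $L_j$ are not homogeneous, and the symbol $L_j(e^{i\theta})$ must be read as $L_j(re^{i\theta})/r$, as in \cite[(7.25), (7.27)]{BPPZ}.
\item The sum over $K$ in \eqref{eq:main} is restricted there to $K<\xi/2$. This omits a positive term when $\xi=8$ (Remark \ref{R:K}), so the printed identity fails at that point. The range $K<\xi$ agrees with \cite[Proposition 15]{BPPZ}, and the printed ranges are valid in the form \eqref{eq:alt}.
\end{enumerate}

The proof also gives the density $g_2^\AAA=(R_2^\AAA)'$ for all $\xi$, a formula first obtained in \cite{BPZ}.

\begin{cor}\label{C1}
For $\xi>0$,
\[
g_2^\AAA\Big(\frac3{4\pi}\xi\Big)=\frac{16}{3\xi^2}\sum_{M\in\SSS}\Lambda_M(\xi),
\]
where $\Lambda_M(\xi)$ is the integral of $dh/h$ over $\{h\ge1:\ 0\le\|M\|^2h-h^2-1\le\xi^2/4\}$.
\end{cor}

We now outline the argument. Section \ref{S2} uses the distance formula in $\H$ to attach a plane region $\Omega_M(\xi)$ to each matrix $M$. Section \ref{S3} shows that the suitably rescaled bottom rows of the matrices in $\GI$ are equidistributed. In Section \ref{S4} we apply the law of cosines to the triangle $i,\gamma i,\gamma Mi$, at the vertex $i$. It shows at once that pairs with a member of small norm are negligible, and that the other pairs involve only finitely many $M$. For each such $M$ it turns, in the limit, into the identity that defines $\Omega_M(\xi)$. Hence
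\begin{equation}\label{eq:areas}
R_2^\AAA\Big(\frac3{4\pi}\xi\Big)=\frac1\pi\sum_{M\in\SSS}\Area\Omega_M(\xi).
\end{equation}
In Section \ref{S5} we obtain \eqref{eq:main} by cutting these regions along four lines. Section \ref{S6}, which is not needed for Theorem \ref{T1}, adds a rate of convergence.

Several ideas are taken from earlier work. Summing over $M=\gamma^{-1}\gamma'$, the function called $D_M$ below, and the use of Kloosterman sums come from \cite{BPPZ}; for the last see also \cite{Bo}. The law of cosines, applied at the vertex $\gamma i$, is used in \cite{KK,RS}. Truncation to a shell and the view from the cusp appear in \cite{MV}. Packing bounds akin to Lemma \ref{L:tail} control the tail in \cite{KK} and the moments in \cite{MV}.

The simplification lies in what can be left out. Unlike \cite{BPPZ,BPZ}, we never compare the angles with the real parts $\Re(\gamma i)$, localize to short intervals, or count according to the position of Farey arcs. Unlike those papers and \cite{KK,RS}, we prove the limit with no estimate that is uniform in $M$, and we compute no volume in dimension three. Unlike \cite{MV}, we need no dynamics and no limit process. On the other hand, \cite{KK,RS,MV} treat all lattices, while Section \ref{S3} is specific to the modular group.

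\section{A family of plane regions}\label{S2}

In this section we fix notation, define the regions $\Omega_M(\xi)$, and compute their areas. Vectors $v\in\R^2$ are rows. We put $P=(0,\infty)^2$, $s=\sm0{-1}10$ and $\eta=\sm0110$.

For $g=\sm abcd\in\SL_2(\R)$ let $X=a^2+b^2$, $Y=c^2+d^2$, $Z=ac+bd$ and $T=\|g\|^2$. Then $gi=(Z+i)/Y$ and $XY-Z^2=1$. Passing to the disc by $z\mapsto(i-z)/(i+z)$ gives
\begin{equation}\label{eq:angle}
Y-X+2iZ=\sqrt{T^2-4}\;e^{i\theta_g}.
\end{equation}

Suppose that $g\in\SL_2(\Z)$. If $Z=0$, then $gi=i$. If $Z>0$, then $ac,bd\ge0$, because $abcd=bc(bc+1)\ge0$. So exactly one of the four matrices $gs^k$ taking $i$ to $gi$ lies in $\SSS$. Since $s$ exchanges the left and right halves of $\H$,
\begin{equation}\label{eq:orbit}
M\mapsto Mi\ \text{ is a bijection from }\ \SSS\sqcup s\SSS\ \text{ onto }\ \Gamma i\setminus\{i\}.
\end{equation}
By the Euclidean algorithm, one row of a matrix in $\SSS$ dominates the other entrywise. Hence $\SSS=\GI\sqcup\eta\GI\eta$, and $\GI$ consists of the matrices with
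\begin{equation}\label{eq:param}
1\le a\le c,\qquad d\ge1,\qquad ad\equiv1\pmod c,\qquad b=(ad-1)/c.
\end{equation}
Such a matrix is determined by $(c,d)$. Therefore $B_Q\le Q^2$ and $\sum_{M\in\SSS}\|M\|^{-4}<\infty$.

Given $M\in\SL_2(\R)$ and $v\ne0$, choose $g\in\SL_2(\R)$ with bottom row $v$ and put
\[
D_M(v)=|\Re(gMi)-\Re(gi)|.
\]
The points $gi$ and $gMi$ have heights $|v|^{-2}$ and $|vM|^{-2}$, and their distance is $d(i,Mi)$. The formula $2\cosh d(x+iy,x'+iy')=\big(y^2+y'^2+(x-x')^2\big)/(yy')$ therefore reads
\begin{equation}\label{eq:dist}
\|M\|^2=\frac{|v|^2}{|vM|^2}+\frac{|vM|^2}{|v|^2}+|v|^2|vM|^2D_M(v)^2.
\end{equation}
In particular $D_M$ does not depend on $g$, and it is homogeneous of degree $-2$. Define
\[
\Omega_M(\xi)=\{v\ne0:\ |v|\le1,\ |vM|\le1,\ 2D_M(v)\le\xi\}.
\]
Every symmetry used below follows from this consequence of \eqref{eq:dist}:
\begin{equation}\label{eq:sym}
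\text{whether $v\in\Omega_M(\xi)$ depends only on $\xi$, $\|M\|$ and the unordered pair $\{|v|,|vM|\}$.}
\end{equation}

\begin{lemma}\label{L:area}
For $M\in\SSS$ and $\xi>0$,
\[
\Area(\Omega_M(\xi)\cap P)=\frac4\pi B_M(\xi),\qquad \Area\Omega_M(\xi)=4\int_0^\xi\Lambda_M(u)\frac{du}{u^2}.
\]
The series $G(\xi)=\sum_{M\in\SSS}\Area\Omega_M(\xi)$ defines a $C^1$ function on $[0,\infty)$ with $G(0)=0$, and it may be differentiated term by term.
\end{lemma}

\begin{proof}
Let $T=\|M\|^2$ and $v=r(\sin\theta,\cos\theta)$. By \eqref{eq:angle},
\[
h(\theta):=\frac{|vM|^2}{|v|^2}=\frac{T+\sqrt{T^2-4}\,\cos(2\theta-\theta_M)}2,\qquad\text{so}\qquad h'^2=4(Th-h^2-1).
\]
Thus \eqref{eq:dist} gives $2D_M(v)=|h'|/(r^2h)$. In the directions where $h\ge1$, the region $\Omega_M(\xi)$ is given by $|h'|/(\xi h)\le r^2\le1/h$, so its area element is
\[
\Big(1-\frac{|h'|}\xi\Big)_+\frac{d\theta}{2h}.
\]
On $P$ we have $h\ge1$, since $M\ge I$ entrywise. Integrating over $[0,\frac\pi2]$ gives the first formula.

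Next, $(1-|h'|/\xi)_+=\int_0^\xi\mathbf 1_{|h'|\le u}\,|h'|\,u^{-2}du$ when $h'\ne0$. As $\theta$ runs over $[0,2\pi]$, $h$ sweeps its range four times. So the part of $\Omega_M(\xi)$ where $h\ge1$ has area $2\int_0^\xi\Lambda_M(u)u^{-2}du$. By \eqref{eq:sym}, the map $v\mapsto vM$ takes the part where $h\le1$ onto the part of $\Omega_{M^{-1}}(\xi)$ where $h\ge1$. The same calculation gives that part the same area, and the second formula follows.

Each $\Lambda_M$ is continuous. If $T\ge2+u^2/4$, then
\[
\Lambda_M(u)=\ln\frac{T+\sqrt{T^2-4}}{T+\sqrt{T^2-4-u^2}}\le\frac{u^2}{T\sqrt{T^2-4}}.
\]
Hence $u^{-2}\Lambda_M(u)$ extends continuously to $u=0$, and $\sum_Mu^{-2}\Lambda_M(u)$ converges uniformly on bounded intervals.
\end{proof}

\section{Equidistribution of the bottom rows}\label{S3}

In this section we prove the one counting result that is needed. We use Weil's bound \cite[Corollary 11.12]{IK},
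\[
\Big|\sum_{\substack{a,d\bmod c\\ ad\equiv1}}e^{2\pi i(ma+nd)/c}\Big|\le\tau(c)\,(m,n,c)^{1/2}c^{1/2},
\]
but only to know that the sum is $o(\varphi(c))$ for fixed $(m,n)\ne(0,0)$. By Weyl's criterion, the $\varphi(c)$ points $(a/c,d/c)$ with $ad\equiv1\pmod c$ then become equidistributed in $\R^2/\Z^2$ as $c\to\infty$.

To $\gamma=\sm abcd\in\GI$ we attach the vector
\[
v_\gamma=\sqrt{1+a^2/c^2}\;(c,d)\in P.
\]
Since $\gamma=\binom{a/c}{1}(c,d)-\sm0{1/c}00$, every matrix $M$ satisfies
\begin{equation}\label{eq:rankone}
\|\gamma M\|=|v_\gamma M|+O(\|M\|).
\end{equation}

\begin{lemma}\label{L:equi}
For every bounded Jordan measurable set $E\subset P$,
\[
\lim_{Q\to\infty}Q^{-2}\,\#\{\gamma\in\GI:\ v_\gamma/Q\in E\}=\frac3{2\pi}\Area E.
\]
In particular $B_Q\sim\frac38Q^2$.
\end{lemma}

\begin{proof}
Let $f$ be continuous with compact support in $P$. For $0\le\alpha\le1$ and $\beta>0$ put $F_u(\alpha,\beta)=f\big(u\sqrt{1+\alpha^2}\,(1,\beta)\big)$, so that $f(v_\gamma/Q)=F_{c/Q}(a/c,d/c)$. The functions $F_u$ vanish unless $u$ lies in a fixed compact subset of $(0,\infty)$. They are equicontinuous and supported in a common compact set. By \eqref{eq:param}, the matrices with a given $c$ therefore contribute $\varphi(c)\big(\iint F_{c/Q}+o(1)\big)$ to $\sum_\gamma f(v_\gamma/Q)$, uniformly in $c$ as $Q\to\infty$. Since $\sum_{c\le x}\varphi(c)\sim3x^2/\pi^2$,
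\[
\frac1{Q^2}\sum_{\gamma\in\GI}f\Big(\frac{v_\gamma}Q\Big)\longrightarrow\frac6{\pi^2}\int_0^\infty\!\Big(\iint F_u\Big)u\,du
=\frac6{\pi^2}\int_0^1\frac{d\alpha}{1+\alpha^2}\int_Pf=\frac3{2\pi}\int_Pf.
\]
No mass accumulates on the axes: a box $(0,x]\times(0,y]$ contains at most $xyQ^2$ of the points $v_\gamma/Q$, because $(c,d)$ determines $\gamma$. The limit for $E$ follows by approximating its indicator function. For $B_Q$, apply this to quarter discs and use \eqref{eq:rankone} with $M=I$.
\end{proof}

\section{Pair correlation of \texorpdfstring{$\{\theta_\gamma\}$}{the angles}}\label{S4}

In this section we prove \eqref{eq:areas}. For $\xi\ge0$ let $N_Q(\xi)$ be the number of ordered pairs of distinct $\gamma,\gamma'\in\GI$ with $\|\gamma\|,\|\gamma'\|\le Q$ and $|\theta_{\gamma'}-\theta_\gamma|\le\xi/Q^2$. Implied constants may depend on an upper bound for $\xi$.

\begin{proposition}\label{P:count}
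For every $\xi\ge0$ we have $\displaystyle\lim_{Q\to\infty}Q^{-2}N_Q(\xi)=\frac3{4\pi}G(\xi)$.
\end{proposition}

Put $r=d(i,gi)$, $r'=d(i,g'i)$ and $\Delta=\theta_{g'}-\theta_g$. The law of cosines in the triangle $i,gi,g'i$ can be written as
\begin{equation}\label{eq:cos}
\|g^{-1}g'\|^2=2\cosh(r-r')+4\sinh r\,\sinh r'\,\sin^2(\Delta/2).
\end{equation}
Since $2\sinh r\le e^r\le\|g\|^2\le2e^r$, it implies
\begin{equation}\label{eq:near}
\|g^{-1}g'\|^2\le4\,\frac{\|g'\|^2}{\|g\|^2}+\frac{\xi^2}4\qquad\text{if }\ \|g\|\le\|g'\|\le Q\ \text{ and }\ |\Delta|\le\frac\xi{Q^2}.
\end{equation}

\subsection{Pairs with a member of small norm}
Let $\delta=2^{-J}$ with $J\ge1$ an integer. Let $N_Q^\delta(\xi)$ count those pairs in $N_Q(\xi)$ for which both norms exceed $\delta Q$.

\begin{lemma}\label{L:tail}
\textup{(i)} An interval of length $2\xi/Q^2$ contains $\theta_\gamma$ for only $O(J)$ matrices $\gamma\in\GI$ with $\delta Q<\|\gamma\|\le Q$.

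\textup{(ii)} $N_Q(\xi)=N_Q^\delta(\xi)+O(J\delta^2Q^2)$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $S_j=\{\gamma\in\GI:2^{-j-1}Q<\|\gamma\|\le2^{-j}Q\}$. If $\gamma,\gamma'\in S_j$ both have their angle in the interval, then $\|\gamma^{-1}\gamma'\|^2\le16+\xi^2$ by \eqref{eq:near}. There are $O(1)$ integer matrices with this bound, so each $S_j$ contributes $O(1)$. This proves (i).

In a pair omitted from $N_Q^\delta(\xi)$, the member of smaller norm lies in some $S_j$ with $j\ge J$. It can be chosen in at most $4^{-j}Q^2$ ways, and by (i) its partner in $O(j+1)$ ways. Summing over $j\ge J$ gives (ii).
\end{proof}

\subsection{The remaining pairs}

\begin{proof}[Proof of Proposition \ref{P:count}]
Fix $\delta$. For $M\in\SSS\sqcup s\SSS$ let $n_M$ be the number of $\gamma\in\GI$ such that
\begin{equation}\label{eq:nM}
\|\gamma\|,\|\gamma M\|\in(\delta Q,Q],\qquad|\theta_{\gamma M}-\theta_\gamma|\le\xi/Q^2.
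\end{equation}
By \eqref{eq:near}, $n_M=0$ unless $\|M\|^2\le4\delta^{-2}+\xi^2/4$. This leaves $O(\delta^{-2})$ matrices $M$.

By \eqref{eq:orbit}, each pair counted in $N_Q^\delta(\xi)$ satisfies $\gamma'i=\gamma Mi$ for exactly one $M$. Conversely, a solution of \eqref{eq:nM} comes from such a pair unless $\theta_{\gamma M}\notin(0,\frac\pi2)$. In that case $\theta_\gamma$ is within $\xi/Q^2$ of $0$ or $\frac\pi2$. So Lemma \ref{L:tail}(i) gives
\begin{equation}\label{eq:sumM}
N_Q^\delta(\xi)=\sum_Mn_M+O(J\delta^{-2}).
\end{equation}

Fix $M$, and put $v=v_\gamma/Q$ and $\Delta=\theta_{\gamma M}-\theta_\gamma$. By \eqref{eq:rankone},
\[
\|\gamma\|/Q=|v|+o(1),\qquad\|\gamma M\|/Q=|vM|+o(1),
\]
uniformly in $\gamma$, so we may assume that $|v|,|vM|\in[\delta/2,2]$. Apply \eqref{eq:cos} with $g=\gamma$ and $g'=\gamma M$. Both $e^r$ and $2\sinh r$ equal $Q^2|v|^2(1+o(1))$, and both $e^{r'}$ and $2\sinh r'$ equal $Q^2|vM|^2(1+o(1))$. Each term on the right of \eqref{eq:cos} is at most $\|M\|^2$. Hence
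\begin{equation}\label{eq:limitcos}
\|M\|^2=\frac{|v|^2}{|vM|^2}+\frac{|vM|^2}{|v|^2}+|v|^2|vM|^2\,Q^4\sin^2(\Delta/2)+o(1).
\end{equation}
We compare this with \eqref{eq:dist}. As $|\Delta|\le\frac{3\pi}2$, we obtain, uniformly in $\gamma$,
\begin{equation}\label{eq:key}
Q^2|\Delta|=2D_M(v)+o(1).
\end{equation}

For $|\kappa|\le\delta/2$ consider the Jordan measurable set
\[
E_M(\kappa)=\big\{v\in P:\ |v|,|vM|\in(\delta-\kappa,1+\kappa],\ \ 2D_M(v)\le\xi+\kappa\big\}.
\]
We have shown that for fixed $\kappa>0$ and large $Q$,
\begin{equation}\label{eq:sandwich}
v_\gamma/Q\in E_M(-\kappa)\ \Longrightarrow\ \eqref{eq:nM}\ \Longrightarrow\ v_\gamma/Q\in E_M(\kappa).
\end{equation}
A vector in $E_M(\kappa)\setminus E_M(-\kappa)$ either has $|v|$ or $|vM|$ within $\kappa$ of $\delta$ or $1$, or lies in $\Omega_M(\xi+\kappa)\setminus\Omega_M(\xi-\kappa)$. Since $M$ preserves area, Lemma \ref{L:area} shows that
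\begin{equation}\label{eq:thin}
\Area\big(E_M(\kappa)\setminus E_M(-\kappa)\big)=O(\kappa).
\end{equation}
Lemma \ref{L:equi} now gives $Q^{-2}n_M\to\frac3{2\pi}\Area E_M(0)$.

By \eqref{eq:dist}, $E_M(0)$ is also empty when $\|M\|^2>4\delta^{-2}+\xi^2/4$. So by \eqref{eq:sumM} and Lemma \ref{L:tail}(ii), the upper and lower limits of $Q^{-2}N_Q(\xi)$ both equal
\begin{equation}\label{eq:trunc}
\frac3{2\pi}\sum_{M\in\SSS\sqcup s\SSS}\Area E_M(0)+O(J\delta^2).
\end{equation}
As $J\to\infty$, the sets $E_M(0)$ increase to $\Omega_M(\xi)\cap P$. By \eqref{eq:sym}, $\Omega_M(\xi)$ is symmetric about the origin, and $v\in\Omega_{sM}(\xi)$ if and only if $vs\in\Omega_M(\xi)$. Therefore
\[
\Area(\Omega_M(\xi)\cap P)+\Area(\Omega_{sM}(\xi)\cap P)=\tfrac12\Area\Omega_M(\xi),
\]
and monotone convergence completes the proof.
\end{proof}

With $\xi_Q=3Q^2\xi/(8B_Q)$, the definitions give
\begin{equation}\label{eq:RQ}
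R_Q^\AAA\Big(\frac3{4\pi}\xi\Big)=\frac{N_Q(\xi_Q)+N_Q(0)}{2B_Q}.
\end{equation}
Here $\xi_Q\to\xi$, the function $N_Q$ is nondecreasing, and $G$ is continuous with $G(0)=0$. So the right side tends to $G(\xi)/\pi$, which is \eqref{eq:areas}. Together with Lemma \ref{L:area}, this proves that $R_2^\AAA$ exists and is $C^1$, and it proves Corollary \ref{C1}.

\section{The explicit formula}\label{S5}

In this section we rearrange the series in \eqref{eq:areas} into \eqref{eq:main}.

\subsection{Splitting by signs}
Let $P'=(-\infty,0)\times(0,\infty)$, and for $M\in\SSS$ put
\[
C_M(\xi)=\Area\{v\in\Omega_M(\xi):\ v\in P',\ vM\in P\}.
\]

\begin{lemma}\label{L:split}
$\displaystyle R_2^\AAA\Big(\frac3{4\pi}\xi\Big)=\frac8{3\zeta(2)}\sum_{M\in\SSS}\Big(B_M(\xi)+\frac\pi4C_M(\xi)\Big)$.
\end{lemma}

\begin{proof}
Up to a null set, half of $\Omega_M(\xi)$ satisfies $vM\in P\cup P'$. Since $PM\subset P$, this half is divided into four parts:
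\[
\text{(a) }v\in P;\qquad\text{(b) }vM\in P';\qquad\text{(c) }v\in P',\ vM\in P;\qquad\text{(d) }v\in-P',\ vM\in P.
\]
We have $P's=P$ and $MsM^t=s$. So by \eqref{eq:sym}, $v\mapsto vMs$ maps part (b) for $M$ onto part (a) for $M^t$. Likewise $v\mapsto v\eta$ maps part (d) for $M$ onto part (c) for $\eta M\eta$. Both $M\mapsto M^t$ and $M\mapsto\eta M\eta$ permute $\SSS$. By Lemma \ref{L:area}, $G=4\sum_M(\frac4\pi B_M+C_M)$. Now use \eqref{eq:areas} and $\frac8{3\zeta(2)}=\frac{16}{\pi^2}$.
\end{proof}

\subsection{The triangle map}
The pairs $(K,\ell)$ are labels for the matrices that contribute to $\sum_MC_M$ at a given point.

\begin{lemma}\label{L:label}
Let $(x,y)\in(0,1]^2$ and $v=(-x,y)$. The matrices $M\in\SSS$ with $vM\in(0,\infty)\times(0,1]$ are in bijection with the pairs of integers $K\ge1$, $\ell\ge0$ for which $L_*>0$. Under this bijection, $vM=(L_*,L_\ell)$ and $D_M(v)=\Upsilon_{\ell,K}$.
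\end{lemma}

\begin{proof}
By \eqref{eq:L}, $0\le1-L_{j-1}<L_j\le1$ for $j\ge1$. Define integer columns by
\[
e_{-1}=\binom{-1}{0},\qquad e_0=\binom01,\qquad e_j=\Big\lfloor\frac{1+L_{j-2}}{L_{j-1}}\Big\rfloor e_{j-1}-e_{j-2}.
\]
Then $ve_j=L_j$ and $\det(e_j,e_{j-1})=1$. Let $g=\sm{1/y}0{-x}y$. For a column $e$ with $ve>0$, let $\sigma(e)$ be the ratio of the top entry of $ge$ to its bottom entry $ve$. It has the sign of the top entry of $e$, and
\begin{equation}\label{eq:slope}
\sigma(f)-\sigma(e)=\frac{\det(f,e)}{(vf)(ve)},\qquad\text{so}\qquad\sigma(e_\ell)=\sum_{j=1}^\ell\frac1{L_{j-1}L_j}\ge\ell.
\end{equation}
We claim that
\begin{equation}\label{eq:list}
e_0,e_1,\dots\ \text{ are all the primitive columns $e$ with $0<ve\le1$ and $\sigma(e)\ge0$.}
\end{equation}
This is the classical argument for Farey neighbours. Given such an $e$, choose $j$ with $\sigma(e_j)\le\sigma(e)<\sigma(e_{j+1})$. Then $e=me_j+ne_{j+1}$ with integers $m\ge1$ and $n\ge0$. Since $L_j+L_{j+1}>1$, we have $n=0$, and then $m=1$.

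Let $M$ be as in the statement. Its second column is $e_\ell$ for a unique $\ell$, by \eqref{eq:list}. Since $\det M=1$, its first column is $f=Ke_\ell-e_{\ell-1}$ for a unique integer $K$. Then $L_*=vf>0$, which forces $K\ge1$.

Conversely, if $L_*>0$ then $\sigma(f)>\sigma(e_\ell)\ge0$. So the top entries of $f$ and $e_\ell$ are nonnegative. Their bottom entries are then positive, because $vf,ve_\ell>0$. Hence $M=(f,e_\ell)\in\SSS$.

Finally, $\Re\frac{ai+b}{ci+d}=\frac bd+\frac c{d(c^2+d^2)}$ when $ad-bc=1$ and $d\ne0$. This gives
\[
\Re(gi)=-\frac x{y(x^2+y^2)},\qquad\Re(gMi)=\sigma(e_\ell)+\frac{L_*}{L_\ell(L_\ell^2+L_*^2)},
\]
and the difference is $\Upsilon_{\ell,K}$ by \eqref{eq:slope}.
\end{proof}

The next lemma serves only to fix the ranges of summation.

\begin{lemma}\label{L:range}
Let $\frac1{\sqrt2}\le\rho\le1$. Suppose that $L_*>0$ and $\max\{x^2+y^2,L_\ell^2+L_*^2\}\le\rho^2$. Then $\ell<\rho^2\Upsilon_{\ell,K}$, and $K<\Upsilon_{\ell,K}$ outside a null set of $(x,y)$.
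\end{lemma}

\begin{proof}
We have $K=L_{\ell-1}/L_\ell+L_*/L_\ell$. The next to last term of $\Upsilon_{\ell,K}$ is at least $L_{\ell-1}/L_\ell$, also when $\ell=0$. The last term exceeds $L_*/L_\ell$ unless $L_\ell^2+L_*^2=1$, which confines $(x,y)$ to countably many ellipses. This proves the bound for $K$.

Since $L_0,L_\ell\le\rho$ and $\sigma(e_\ell)<\Upsilon_{\ell,K}$, the bound for $\ell$ follows by summation once we show that
\[
q-p\le\rho^2\big(\sigma(e_q)-\sigma(e_p)\big)
\]
whenever $p<q$ are successive members of $\{j\ge0:L_j\le\rho\}$. By \eqref{eq:list} applied to $(x,y)/\rho$, the columns $e_p,e_q$ are adjacent in the list for that point, so they form a basis of $\Z^2$. The right side is therefore $\rho^2/(\alpha\beta)$, where $\alpha=L_p$ and $\beta=L_q$. This settles the case $q-p=1$.

Otherwise, the $q-p-1$ columns between them have the form $me_p+ne_q$ with $m,n\ge1$ and $m\alpha+n\beta\le1$. The unit squares with upper right corners $(m,n)$ lie in the triangle $u,w\ge0$, $u\alpha+w\beta\le1$. They miss its two tips $u>(1-\beta)/\alpha$ and $w>(1-\alpha)/\beta$. The tips are disjoint because $\alpha+\beta\le1$, and their total area is $\frac12(\frac\beta\alpha+\frac\alpha\beta)\ge1$. Comparing areas gives $q-p\le1/(2\alpha\beta)\le\rho^2/(\alpha\beta)$.
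\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Only \eqref{eq:main} and \eqref{eq:alt} remain. Let $t\in[0,\frac\pi4]$ and $\rho=\cos t$. By homogeneity, $\rho^2C_M(\xi)$ is the area of the set of $v\in P'$ with
\[
vM\in P,\qquad|v|,|vM|\le\rho,\qquad D_M(v)\le\xi/(2\rho^2).
\]
Sum the indicator functions of these sets over $M$, and apply Lemma \ref{L:label} at each point. This gives
\begin{equation}\label{eq:everyt}
\sum_{M\in\SSS}C_M(\xi)=\frac1{\cos^2t}\sum_{\ell\ge0}\sum_{K\ge1}A_{K,\ell}\Big(\frac\xi{2\cos^2t},t\Big)\qquad\text{for every }t\in[0,\tfrac\pi4].
\end{equation}
By Lemma \ref{L:range}, only terms with $\ell<\xi/2$ and $K<\xi/(2\cos^2t)\le\xi$ can be nonzero. Integrating \eqref{eq:everyt} over $t$ and using Lemma \ref{L:split} gives \eqref{eq:main}. Taking $t=0$ instead gives \eqref{eq:alt}. \qed

\begin{remark}\label{R:K}
The range $K<\xi$ in \eqref{eq:main} cannot be replaced by $K<\xi/2$. Take $\xi=8$, $K=4$, $\ell=2$, $\cos^2t=0.501$ and $(x,y)=(0.207,\,0.6034)$. Then $L_1=0.9998$, $L_2=0.3964$ and $L_*=0.5858$, so that
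\[
x^2+y^2<0.407,\qquad L_2^2+L_*^2<0.5003,\qquad\Upsilon_{2,4}<7.978<7.984<\frac\xi{2\cos^2t}.
\]
The two integer parts in \eqref{eq:L} are constant near this point. The inequalities therefore hold on an open set of $(x,y,t)$, and $A_{4,2}(8)>0$.
\end{remark}

\section{Rate of convergence}\label{S6}

In this section we follow the errors through Sections \ref{S3} and \ref{S4}. For comparison, the saving is $Q^{-1/24+\veps}$ in \cite[Proposition 15]{BPPZ}, and at best $Q^{-1/26+\veps}$ in \cite{KK}.

\begin{proposition}\label{P:rate}
For $\xi\ge0$ and $\veps>0$ we have $R_Q^\AAA(\xi)=R_2^\AAA(\xi)+O_{\xi,\veps}(Q^{-1/8+\veps})$.
\end{proposition}

\begin{proof}
Let $E\subset P\cap\{|v|\le2\}$ be defined by $O(1)$ polynomial inequalities of degree $O(1)$. We first show that
\begin{equation}\label{eq:eff}
\#\{\gamma\in\GI:\ v_\gamma/Q\in E\}=\frac3{2\pi}Q^2\Area E+O_\veps(Q^{7/4+\veps}).
\end{equation}
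We use a standard consequence of Weil's bound (\cite[Lemma 1.7]{BCZ0}, \cite[Section 3.1]{Sh}). A rectangle $\Pi$ with sides parallel to the axes and of length at most $1$ contains $\varphi(c)\Area\Pi+O_\veps(c^{1/2+\veps})$ points $(a/c,d/c)$ with $ad\equiv1\pmod c$.

For fixed $c\le2Q$, the condition $v_\gamma/Q\in E$ confines $(\alpha,\beta)=(a/c,d/c)$ to a set $E_c\subset(0,1]\times(0,2Q/c]$ bounded by $O(1)$ monotone arcs. Cut each of the $O(Q/c)$ unit squares involved into $\lceil c^{1/4}\rceil$ vertical strips. In each square, $E_c$ then lies between two unions of $O(c^{1/4})$ rectangles whose areas differ by $O(c^{-1/4})$. So this value of $c$ contributes $\varphi(c)\Area E_c+O_\veps(Qc^{-1/4+\veps})$, and the errors add up to $O_\veps(Q^{7/4+\veps})$. With $w=c\beta$, the main terms add up to
\[
\int_0^1\!\!\int_0^{2Q}\sum_{c:\ \sqrt{1+\alpha^2}\,(c,w)\in QE}\frac{\varphi(c)}c\,dw\,d\alpha=\frac3{2\pi}Q^2\Area E+O(Q\ln Q).
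\]
Here we used that $c$ runs over $O(1)$ intervals, and that $\sum_{c\le u}\varphi(c)/c=6u/\pi^2+O(\ln(u+2))$. This proves \eqref{eq:eff}. In particular $B_Q=\frac38Q^2+O_\veps(Q^{7/4+\veps})$.

Now take $\delta\asymp Q^{-1/16}$ in the proof of Proposition \ref{P:count}. Since $\|M\|\ll\delta^{-1}$, the relative errors in $e^r$, $e^{r'}$, $\sinh r$ and $\sinh r'$ are $O(\delta^{-2}Q^{-1})$ by \eqref{eq:rankone}. So the error in \eqref{eq:limitcos} is $O(\delta^{-4}Q^{-1})$. Dividing by $|v|^2|vM|^2\gg\delta^4$ and taking square roots, we find that the error in \eqref{eq:key} is $O(\delta^{-4}Q^{-1/2})=O(Q^{-1/4})$. Thus \eqref{eq:sandwich} holds with $\kappa\asymp Q^{-1/4}$. By \eqref{eq:thin} and \eqref{eq:eff},
\[
n_M=\frac3{2\pi}Q^2\Area E_M(0)+O_\veps(Q^{7/4+\veps})
\]
for each of the $O(Q^{1/8})$ relevant matrices $M$. Proposition \ref{P:count} shows that the main term in \eqref{eq:trunc} is $\frac3{4\pi}G(\xi)+O(J\delta^2)$ for every $\delta$. Hence \eqref{eq:sumM} and Lemma \ref{L:tail}(ii) give
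\[
N_Q(\xi)=\frac3{4\pi}G(\xi)Q^2+O_\veps(Q^{15/8+\veps}),
\]
uniformly for bounded $\xi\ge0$. The result follows from \eqref{eq:RQ}, since $\xi_Q=\xi+O_\veps(Q^{-1/4+\veps})$ and $G$ is $C^1$.
\end{proof}

\end{document}
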